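\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage[top=3.5cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\im}{Im}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}

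\begin{document}

\title[NLS on Diophantine waveguides: a short proof]{A short proof of Sobolev stability and modified scattering on Diophantine waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Camps and Staffilani proved that small solutions of the cubic Schr\"odinger equation on a Diophantine waveguide $\R\times\T^{d}$ stay bounded in $H^{s}$ and decay like $t^{-1/2}$. We prove this by a direct energy estimate, which uses neither a cluster decomposition of the spectrum nor an effective dynamics. The argument works for every $s>d/2$, whatever the Diophantine exponent. We also recover their modified scattering theorem, and show that the quasi-resonant terms can be dropped from the limit system.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivations}
Whether a nonlinear wave can send its energy to arbitrarily high frequencies depends on the shape of the domain. A clear instance is the equation
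\begin{equation}
\tag{A-NLS}\label{eq:nls}
i\partial_{t}U+\Delta_{\A}U=|U|^{2}U\,,\qquad
\Delta_{\A}:=\partial_{x}^{2}+\operatorname{div}(\A\nabla_{y})\,,\quad (x,y)\in\R\times\T^{d}\,,
\end{equation}
where $\T^{d}=\R^{d}/(2\pi\Z)^{d}$ and $\A$ is a symmetric positive definite matrix. For $\A=\operatorname{Id}$ and $2\leq d\leq4$, Hani--Pausader--Tzvetkov--Visciglia \cite{HPTV15} found small solutions with unbounded Sobolev norms. For Diophantine $\A$, Camps--Staffilani \cite{CS24} showed that small solutions stay small. The purpose of this paper is to give an elementary proof of the latter result.

\subsection{Context}

\subsubsection{Modified scattering on waveguides}
On the line, small solutions of the cubic Schr\"odinger equation are asymptotically free up to a logarithmic phase \cite{Oza91,HN98,KP11}. On $\R\times\T^{d}$ with $\A=\operatorname{Id}$, this phase is replaced by the flow of the resonant system of the torus \cite{HPTV15,Liu18}, which carries the energy transfers discovered in \cite{CKSTT10}.

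\subsubsection{Small divisors}
Perturbing the dispersion relation removes resonances and creates small divisors. With a generic convolution potential, these are controlled by the third largest frequency, and Gr\'ebert--Paturel--Thomann \cite{GPT16} obtained bounded Sobolev norms. On irrational waveguides the largest frequency enters, and derivatives are lost. In the rectangular case, Wilson--Yu \cite{WY22} bound the Sobolev norms below the regularity of the data.

\medskip

The paper \cite{CS24} reaches the regularity of the data, under a condition on $\A$ also used in \cite{BC25}. Its proof starts from the Bourgain-type decomposition of $\Z^{d}$ into separated clusters due to Berti--Maspero \cite{BM19}. Interactions between clusters are removed by a normal form. The remaining ones define an effective system, which conserves a Sobolev norm adapted to the clusters. The $H^{s}$ bound is then deduced from modified scattering to that system. This requires
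\begin{equation}\label{eq:old}
s>\frac d2+\frac{4\tau}{c(d)}\,,
\end{equation}
where $\tau$ is the Diophantine exponent and $c(d)\in(0,2]$ is the separation exponent of the clusters. We know of no other proof.

\subsection{Set up and main results}

\begin{definition}
We call $\A$ admissible with exponent $\tau>0$ if, for some $c>0$,
\begin{equation}\label{eq:ad}
|p^{\intercal}\A q|\geq c\,|p|^{-\tau}|q|^{-\tau}\qquad\text{for all }p,q\in\Z^{d}\setminus\{0\}\,.
\end{equation}
\end{definition}

We identify a function on $\T^{d}$ with its Fourier coefficients $(a_{n})_{n\in\Z^{d}}$, and set
\[
\jb{n}:=(1+n^{\intercal}\A n)^{\frac12}\,,\qquad \|a\|_{h^{s}}^{2}:=\sum_{n}\jb{n}^{2s}|a_{n}|^{2}\,.
\]
Let $\widehat F(\xi)=\frac1{2\pi}\int_{\R}\e^{-ix\xi}F(x,\cdot)\,\dd x$. For $\sigma>0$, the norms of \cite{CS24} are equivalent to
\[
\|F\|_{S}:=\|(1-\partial_{x}^{2})^{\frac\sigma2}F\|_{H^{s}(\R\times\T^{d})}+\|xF\|_{L_{x}^{2}h^{s}_{y}}\,,\qquad
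\|F\|_{Z}:=\sup_{\xi\in\R}\|\widehat F(\xi)\|_{h^{s}}\,.
\]
The \emph{profile} of a solution $U$ is $F(t):=\e^{-it\Delta_{\A}}U(t)$.

\begin{theorem}\label{thm:main}
Let $d\geq2$, let $\A$ be admissible, and let $s>\frac d2$ and $\sigma>0$. There are $C,\epsilon_{\ast}>0$ with the following property. If $\|U(0)\|_{S}\leq\epsilon<\epsilon_{\ast}$, then \eqref{eq:nls} has a unique global solution with profile $F\in C(\R;S)$, and for all $t\in\R$,
\begin{equation}\label{eq:main}
\|U(t)\|_{H^{s}(\R\times\T^{d})}\leq C\epsilon\,,\qquad
\|U(t)\|_{L_{x}^{\infty}h_{y}^{s}}\leq C\epsilon\,(1+|t|)^{-\frac12}\,.
\end{equation}
When both $\sigma\leq\frac12$ and $|t|<1$, the last bound is to be replaced by $C\epsilon|t|^{-\frac12}$. If $\partial_{x}U(0)\in L^{2}_{x}h^{s}_{y}$, in particular if $\sigma\geq1$, then $U$ itself belongs to $C(\R;S)$.
\end{theorem}

\begin{remark}\label{rem:sigma}
This is the main theorem of \cite{CS24}, with \eqref{eq:old} relaxed to $s>\frac d2$. The two provisos on $\sigma$ are not written there, but they are necessary. For $\sigma\leq\frac12$ the $S$-norm does not control $L^{\infty}_{x}h^{s}_{y}$, so the decay estimate fails at $t=0$. For $\sigma<1$ the solution may leave $S$ at once, and it is the profile that stays in $S$. See Appendix~\ref{app:sigma}.
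\end{remark}

To describe the asymptotics, let $\Gamma$ be the set of $\vec n=(n_{1},n_{2},n_{3},n_{4})\in(\Z^{d})^{4}$ such that $n_{1}+n_{3}=n_{2}+n_{4}$. On $\Gamma$, the resonance function is
\begin{equation}\label{eq:Omega}
\Omega(\vec n):=\jb{n_{2}}^{2}+\jb{n_{4}}^{2}-\jb{n_{1}}^{2}-\jb{n_{3}}^{2}=2(n_{1}-n_{2})^{\intercal}\A(n_{3}-n_{2})\,.
\end{equation}
By \eqref{eq:ad}, it vanishes exactly on $\Gamma_{0}:=\{\vec n\in\Gamma:\{n_{1},n_{3}\}=\{n_{2},n_{4}\}\}$. For $\Sigma\subset\Gamma$ we put
\[
\cT^{t}_{\Sigma}[a,b,c]_{n}:=\sum_{\vec n\in\Sigma,\ n_{4}=n}\e^{it\Omega(\vec n)}a_{n_{1}}\overline{b_{n_{2}}}c_{n_{3}}\,,\qquad \cT^{t}_{\Sigma}[a]:=\cT^{t}_{\Sigma}[a,a,a]\,.
\]
Take any partition $(\mathscr C_{\alpha})_{\alpha\geq0}$ of $\Z^{d}$ such that, uniformly in $\alpha$,
\begin{equation}\label{eq:dyadic}
\max_{n\in\mathscr C_{\alpha}}|n|\lesssim1+K_{\alpha}\,,\qquad\text{where}\quad K_{\alpha}:=\min_{n\in\mathscr C_{\alpha}}|n|\,,
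\end{equation}
and any $\alpha_{0}\geq1$. Let $\Lambda^{(1)}$ be the set of $\vec n\in\Gamma$ such that, for some $\alpha\geq\alpha_{0}$,
\[
|\Omega(\vec n)|<1\,,\qquad n_{1},n_{4}\in\mathscr C_{\alpha}\,,\qquad |n_{2}|,|n_{3}|<10^{-5}K_{\alpha}\,.
\]
Let $\Lambda^{(3)}$ be its image under $n_{1}\leftrightarrow n_{3}$.

\begin{theorem}[Modified scattering]\label{thm:ms}
Let $F$ be as in Theorem~\ref{thm:main}, with $\epsilon_{\ast}$ small enough. Let $\Sigma=\Gamma_{0}\cup\Lambda^{(1)}\cup\Lambda^{(3)}$ or $\Sigma=\Gamma_{0}$. Then the system
\begin{equation}\label{eq:eff}
i\partial_{t}\widehat G(t,\xi)=\frac\pi t\,\cT^{t}_{\Sigma}[\widehat G(t,\xi)]
\end{equation}
has a solution $G\in C([1,\infty);H^{s}(\R\times\T^{d}))$ such that
\[
\sup_{t\geq1}\big(\|G(t)\|_{Z}+\|G(t)\|_{H^{s}}\big)\lesssim\epsilon\,,\qquad
\lim_{t\to+\infty}\|F(t)-G(t)\|_{H^{s}}=0\,.
\]
\end{theorem}

\begin{remark}
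The first choice of $\Sigma$, with the clusters of \cite{BM19}, gives the modified scattering theorem of \cite{CS24}.\footnote{Each resonant interaction is counted once, as in the formula for the remainder in \cite[Section~3.1]{CS24}. Our $\Omega$ is the opposite of the one used there. The proof applies equally with $\e^{-it\Omega}$ in \eqref{eq:eff}, since this only changes non-resonant terms.} The separation of the clusters plays no role. The second choice appears to be new. It shows that the asymptotic dynamics is only a rotation of phases: with $W=\widehat G(1)$,
\[
\widehat G_{n}(t,\xi)=W_{n}(\xi)\exp\Big(-i\pi\big(2\|W(\xi)\|_{\ell^{2}}^{2}-|W_{n}(\xi)|^{2}\big)\log t\Big)\,.
\]
\end{remark}

\subsection{Idea of the proof}
For each $\xi$, the sequence $a(t)=\widehat F(t,\xi)$ solves $i\dot a=\frac\pi t\cT_{\Gamma}^{t}[a]$ up to an integrable error. We differentiate $\|a\|_{h^{s}}^{2}$ and combine two observations.

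\medskip

\noindent$-$ Because of the factor $1/t$, a small divisor costs only a logarithm. Indeed, $\int_{t}^{\infty}\e^{it'\Omega}\,\dd t'/t'$ is $O((t|\Omega|)^{-\beta})$ for every $\beta\in(0,1]$. So integrating by parts loses $2\tau\beta$ derivatives rather than $2\tau$, and $\beta$ can be as small as we like.

\medskip

\noindent$-$ When $|\Omega|<1$, symmetrizing the derivative of $\|a\|_{h^{s}}^{2}$ moves up to two derivatives from the largest frequency to the third largest. This absorbs the loss.

\medskip

The other tools are borrowed. The weak and strong norms, and the bootstrap between them, come from \cite{KP11,HPTV15,CS24}. The factorization \eqref{eq:fact} is used as in Hayashi--Naumkin \cite{HN98}, and the interpolation in Lemma~\ref{lem:rem} follows \cite{CS24}. Symmetrized energies are standard in the $I$-method \cite{CKSTT02,Soh11}, and modified energies have been used against small divisor losses on generic tori, for instance in \cite{FM21}. Weighing small divisors against time is also related to the time-dependent quasi-resonant truncations of \cite{WY22}. Our contribution is to notice that the two observations above close the estimate at the top regularity.

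\subsection{Organization of the paper}
Section~\ref{sec:prep} contains the linear estimates and the local theory. The energy estimate is proved in Section~\ref{sec:non}. Section~\ref{sec:asy} proves Theorem~\ref{thm:main} and then Theorem~\ref{thm:ms}. The appendix contains a product rule and the justification of Remark~\ref{rem:sigma}.

\subsection{Notations}
We fix $s>\frac d2$ and $\sigma>0$, set $\gamma:=\frac{\sigma}{4(s+\sigma)}$, and choose $\beta$ and $\theta$ with
\begin{equation}\label{eq:par}
0<\beta\leq\tfrac\gamma2\,,\qquad \theta:=2\tau\beta<\min\big(1,s-\tfrac d2\big)\,.
\end{equation}
Implicit constants may depend on $\A$ and on these parameters. The letter $E$ stands for $\ell^{2}$ or $h^{s}$, and $L^{p}E$ and $H^{\rho}E$ are spaces of $E$-valued functions on $\R$. We use the standard inequalities
\begin{gather}
\label{eq:alg}
\|\jb{n}^{\theta}a_{n}\|_{\ell^{1}}\lesssim\|a\|_{h^{s}}\,,\qquad \|uv\|_{E}\lesssim\|u\|_{h^{s}}\|v\|_{E}\,,\\
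\label{eq:agmon}
\|f\|_{L^{\infty}h^{s}}^{2}\leq2\|f\|_{L^{2}h^{s}}\|f'\|_{L^{2}h^{s}}\,.
\end{gather}
In particular $\|F\|_{Z}\lesssim\|\widehat F\|_{H^{1}h^{s}}\lesssim\|F\|_{S}$. With $|a|_{\xi}:=\|a\|_{h^{s}}+(1+|\xi|)^{s}\|a\|_{\ell^{2}}$, we have
\[
\|F\|_{H^{s}}\sim\big\||\widehat F(\xi)|_{\xi}\big\|_{L^{2}_{\xi}}\,,\qquad
\|F\|_{S}\sim\|F\|_{H^{\sigma}h^{s}}+\|F\|_{H^{s+\sigma}\ell^{2}}+\|xF\|_{L^{2}h^{s}}\,.
\]
We denote by $P_{\lambda}$ the Fourier multiplier $\chi(\xi/\lambda)$, where $\chi\in C_{c}^{\infty}((-2,2))$ equals $1$ on $[-1,1]$. For $\vec n\in\Gamma$, we write $n_{1}^{\ast}\geq\dots\geq n_{4}^{\ast}$ for the numbers $\jb{n_{j}}$ in decreasing order.

\section{Preparations}\label{sec:prep}

\subsection{Dispersion in the unbounded direction}
Let $L:=-\operatorname{div}(\A\nabla_{y})$. For $t>0$, define $V_{t}$ by $V_{t}\widehat F:=(\e^{ix^{2}/4t}F)^{\wedge}$. Expanding the square in the kernel of $\e^{it\partial_{x}^{2}}$ gives
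\begin{equation}\label{eq:fact}
\e^{it\Delta_{\A}}F(x)=\Big(\frac{\pi}{it}\Big)^{\frac12}\e^{i\frac{x^{2}}{4t}}\,\e^{-itL}(V_{t}\widehat F)\Big(\frac x{2t}\Big)\,.
\end{equation}
The operator $V_{t}$ is unitary on $L^{2}h^{s}$ and commutes with $\partial_{\xi}$. Since $|\e^{ix^{2}/4t}-1|\leq|x|t^{-1/2}$,
\begin{equation}\label{eq:V}
\|(V_{t}^{\pm1}-1)f\|_{L^{2}h^{s}}\lesssim t^{-\frac12}\|f\|_{H^{1}h^{s}}\,.
\end{equation}

\begin{lemma}\label{lem:disp}
For $t>0$,
\begin{align}
\label{eq:disp1}
\|\e^{it\Delta_{\A}}F\|_{L^{\infty}h^{s}}&\lesssim t^{-\frac12}\|F\|_{Z}+t^{-\frac34}\|F\|_{S}\,,\\
\label{eq:disp2}
\|\e^{it\Delta_{\A}}F\|_{L^{\infty}h^{s}}&\lesssim\min\big(t^{-\frac12},t^{-\frac1{2+2\sigma}}\big)\|F\|_{S}\,.
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:fact}, the left-hand sides equal $(\pi/t)^{1/2}\|V_{t}\widehat F\|_{L^{\infty}h^{s}}$. Applying \eqref{eq:agmon} and \eqref{eq:V} to $(V_{t}-1)\widehat F$ gives \eqref{eq:disp1}. Applying \eqref{eq:agmon} to $V_{t}\widehat F$ gives the bound $t^{-1/2}\|F\|_{L^{2}h^{s}}^{1/2}\|xF\|_{L^{2}h^{s}}^{1/2}$, and hence \eqref{eq:disp2} for $t\geq1$. For $t<1$ and $\lambda\geq1$, we use this bound for $(1-P_{\lambda})F$, and Cauchy--Schwarz in $\xi$ for $P_{\lambda}F$. The result is $(t^{-1/2}\lambda^{-\sigma/2}+\lambda^{1/2})\|F\|_{S}$, and we take $\lambda=t^{-1/(1+\sigma)}$.
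\end{proof}

\subsection{Profile equation}
Given $F_{1},F_{2},F_{3}$, let $U_{j}=\e^{it\Delta_{\A}}F_{j}$ and
\[
\cN^{t}[F_{1},F_{2},F_{3}]:=\e^{-it\Delta_{\A}}(U_{1}\overline{U_{2}}U_{3})\,,\qquad \cN^{t}[F]:=\cN^{t}[F,F,F]\,.
\]
Then \eqref{eq:nls} reads $i\partial_{t}F=\cN^{t}[F]$. We abbreviate $\cT^{t}:=\cT^{t}_{\Gamma}$. Since
\[
\cT^{t}[a,b,c]=\e^{itL}\big(\e^{-itL}a\cdot\overline{\e^{-itL}b}\cdot\e^{-itL}c\big)\,,
\]
this map obeys the same $h^{s}$ and $\ell^{2}$ bounds as a product, uniformly in $t$. By \eqref{eq:fact},
\begin{equation}\label{eq:NT}
\cN^{t}[F_{1},F_{2},F_{3}]^{\wedge}=\frac\pi t\,V_{t}^{-1}\cT^{t}\big[V_{t}\widehat{F_{1}},V_{t}\widehat{F_{2}},V_{t}\widehat{F_{3}}\big]\,,
\end{equation}
where $\cT^{t}$ acts at each $\xi$ separately.

\begin{lemma}\label{lem:tri}
For $t>0$,
\[
\|\cN^{t}[F_{1},F_{2},F_{3}]\|_{S}\lesssim\sum_{j}\|F_{j}\|_{S}\prod_{k\neq j}\|U_{k}\|_{L^{\infty}h^{s}}\,.
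\]
\end{lemma}

\begin{proof}
The norms $H^{\sigma}h^{s}$ and $H^{s+\sigma}\ell^{2}$ are preserved by $\e^{it\Delta_{\A}}$, so they are estimated by the usual product rule (Lemma~\ref{lem:prod}). For the weighted norm, apply $\partial_{\xi}$ to \eqref{eq:NT} and use $\|V_{t}\widehat{F_{k}}\|_{L^{\infty}h^{s}}=(t/\pi)^{1/2}\|U_{k}\|_{L^{\infty}h^{s}}$.
\end{proof}

By \eqref{eq:disp2}, the trilinear map $\cN^{t}$ has norm $O(t^{-1/(1+\sigma)})$ on $S$, which is integrable at $t=0$. It is strongly continuous in $t>0$, by density of Schwartz functions. The profile equation is therefore an ordinary differential equation in $S$. Picard iteration gives a unique maximal solution
\[
F\in C([0,T^{\ast});S)\cap C^{1}((0,T^{\ast});S)\,,
\]
whose $S$-norm is unbounded if $T^{\ast}<\infty$. If $\|U(0)\|_{S}\leq\epsilon$ with $\epsilon$ small, then
\begin{equation}\label{eq:local}
T^{\ast}>1\,,\qquad\sup_{0\leq t\leq1}\|F(t)\|_{S}\leq2\epsilon\,.
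\end{equation}

\section{Nonlinear interactions}\label{sec:non}

\subsection{The space oscillations}
We first show that the operators $V_{t}^{\pm1}$ can be removed from \eqref{eq:NT}.

\begin{lemma}\label{lem:rem}
Let $F\in S$, $t\geq1$ and $r:=\cN^{t}[F]^{\wedge}-\frac\pi t\cT^{t}[\widehat F]$. Then
\[
\|r\|_{L^{\infty}h^{s}}+\big\||r(\xi)|_{\xi}\big\|_{L^{2}_{\xi}}\lesssim t^{-1-\gamma}\|F\|_{S}^{3}\,.
\]
\end{lemma}

\begin{proof}
We may assume $\|F\|_{S}=1$. By \eqref{eq:NT},
\[
\frac t\pi\,r=(V_{t}^{-1}-1)\cT^{t}[V_{t}\widehat F]+\big(\cT^{t}[V_{t}\widehat F]-\cT^{t}[\widehat F]\big)\,.
\]
As $H^{1}h^{s}$ is an algebra, $\|r\|_{H^{1}h^{s}}\lesssim t^{-1}$, and \eqref{eq:V} gives $\|r\|_{L^{2}h^{s}}\lesssim t^{-3/2}$. Hence $\|r\|_{L^{\infty}h^{s}}\lesssim t^{-5/4}$ by \eqref{eq:agmon}.

Next, $\|(1+|\xi|)^{s+\sigma}r\|_{L^{2}\ell^{2}}\lesssim t^{-1}$. This holds for each of the two terms defining $r$: for the first by Lemma~\ref{lem:tri} and \eqref{eq:disp2}, and for the second by \eqref{eq:alg}. Interpolating with the $L^{2}$ bound, we get $\|(1+|\xi|)^{s}r\|_{L^{2}\ell^{2}}\lesssim t^{-1-2\gamma}$.
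\end{proof}

\subsection{The time oscillations}
The next two lemmas are the two observations of the introduction.

\begin{lemma}\label{lem:osc}
For $\omega\in\R\setminus\{0\}$, $1\leq t_{1}\leq t_{2}$ and $\phi\in C^{1}([t_{1},t_{2}])$,
\[
\Big|\int_{t_{1}}^{t_{2}}\e^{it\omega}\phi(t)\frac{\dd t}t\Big|\lesssim|\omega|^{-\beta}\Big(t_{1}^{-\beta}\big(|\phi(t_{1})|+|\phi(t_{2})|\big)+\int_{t_{1}}^{t_{2}}t^{-\beta}|\dot\phi(t)|\,\dd t\Big)\,.
\]
\end{lemma}

\begin{proof}
Let $\Phi(t):=\int_{t}^{\infty}\e^{it'\omega}\,\dd t'/t'$. An integration by parts gives $|\Phi(t)|\leq2/(t|\omega|)$. If $t|\omega|<1$, splitting the integral at $1/|\omega|$ gives $|\Phi(t)|\leq2+\log\frac1{t|\omega|}$. Thus $|\Phi(t)|\lesssim(t|\omega|)^{-\beta}$ for all $t$. Now write $\e^{it\omega}/t=-\dot\Phi(t)$ and integrate by parts.
\end{proof}

For $R\geq0$ and $\vec n\in\Gamma$, let
\[
w^{R}_{n}:=\max(\jb{n}^{2s}-R,0)\,,\qquad \mu^{R}(\vec n):=w^{R}_{n_{2}}+w^{R}_{n_{4}}-w^{R}_{n_{1}}-w^{R}_{n_{3}}\,.
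\]
Only $R=0$ is needed for Theorem~\ref{thm:main}. Note that $\mu^{R}=0$ on $\Gamma_{0}$.

\begin{lemma}\label{lem:symbol}
Uniformly in $R\geq0$ and $\vec n\in\Gamma\setminus\Gamma_{0}$,
\[
|\Omega|^{-\beta}\lesssim(n_{1}^{\ast})^{\theta}\,,\qquad
|\mu^{R}|\,|\Omega|^{-\beta}\lesssim(n_{1}^{\ast})^{s}(n_{2}^{\ast})^{s}(n_{3}^{\ast})^{\theta}\,.
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:ad} and \eqref{eq:Omega}, since $\theta=2\tau\beta$. On $\Gamma$ we have $n_{1}^{\ast}\lesssim n_{2}^{\ast}$, so the second bound is clear when $|\Omega|\geq1$.

Let $|\Omega|<1$. By symmetry we may assume that $\jb{n_{4}}=n_{1}^{\ast}$ and $\jb{n_{1}}\geq\jb{n_{3}}$. Then $\jb{n_{3}}\leq n_{3}^{\ast}$, and \eqref{eq:Omega} reads
\[
\big(\jb{n_{4}}^{2}-\jb{n_{1}}^{2}\big)+\jb{n_{2}}^{2}=\jb{n_{3}}^{2}+\Omega\leq2(n_{3}^{\ast})^{2}\,.
\]
Both terms on the left are nonnegative, so each is at most $2(n_{3}^{\ast})^{2}$. Since $s>1$, the mean value theorem gives
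\[
|\mu^{R}|\leq\big(\jb{n_{4}}^{2s}-\jb{n_{1}}^{2s}\big)+\jb{n_{2}}^{2s}+\jb{n_{3}}^{2s}
\lesssim(n_{1}^{\ast})^{2s-2}(n_{3}^{\ast})^{2}\leq(n_{1}^{\ast})^{2s-\theta}(n_{3}^{\ast})^{\theta}\,.
\]
Multiply by the first bound and use $n_{1}^{\ast}\lesssim n_{2}^{\ast}$.
\end{proof}

\subsection{The energy estimate in the transverse direction}

\begin{proposition}\label{prop:energy}
There is $\eta\in(0,1)$ with the following property. Suppose that $a\in C^{1}([1,T];h^{s})$ satisfies
\begin{equation}\label{eq:ode}
i\dot a=\frac\pi t\,\cT^{t}[a]+r\,,\qquad M:=\sup_{1\leq t\leq T}\|a(t)\|_{h^{s}}\leq\eta\,.
\end{equation}
Then, uniformly in $R\geq0$ and $1\leq t_{1}\leq t_{2}\leq T$,
\begin{equation}\label{eq:incr}
\Big|\sum_{n}w^{R}_{n}\big(|a_{n}(t_{2})|^{2}-|a_{n}(t_{1})|^{2}\big)\Big|\lesssim t_{1}^{-\beta}M^{4}+M\int_{t_{1}}^{t_{2}}\|r\|_{h^{s}}\,\dd t\,.
\end{equation}
Moreover, for $E=h^{s}$ and for $E=\ell^{2}$,
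\begin{equation}\label{eq:stab}
\sup_{1\leq t\leq T}\|a(t)\|_{E}\lesssim\|a(1)\|_{E}+\int_{1}^{T}\|r\|_{E}\,\dd t\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $a_{\vec n}:=a_{n_{1}}\overline{a_{n_{2}}}a_{n_{3}}\overline{a_{n_{4}}}$. The quantity $\im(\e^{it\Omega}a_{\vec n})$ is invariant under $n_{1}\leftrightarrow n_{3}$ and under $n_{2}\leftrightarrow n_{4}$. It changes sign under $(n_{1},n_{3})\leftrightarrow(n_{2},n_{4})$. Therefore
\begin{equation}\label{eq:sym}
\frac{\dd}{\dd t}\sum_{n}w^{R}_{n}|a_{n}|^{2}=\frac{\pi}{2t}\im\sum_{\vec n\in\Gamma\setminus\Gamma_{0}}\mu^{R}\,\e^{it\Omega}a_{\vec n}+2\im\sum_{n}w^{R}_{n}r_{n}\overline{a_{n}}\,.
\end{equation}
The last term is at most $2M\|r\|_{h^{s}}$ in absolute value. For any four sequences $b^{1},\dots,b^{4}$, Lemma~\ref{lem:symbol} and Young's inequality give
\[
\sum_{\vec n\in\Gamma\setminus\Gamma_{0}}|\mu^{R}|\,|\Omega|^{-\beta}\prod_{j=1}^{4}|b^{j}_{n_{j}}|\lesssim\prod_{j=1}^{4}\|b^{j}\|_{h^{s}}\,.
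\]
Here the two highest frequencies are placed in $\ell^{2}$, and the other two in $\ell^{1}$ using \eqref{eq:alg}. We apply Lemma~\ref{lem:osc} with $\phi=a_{\vec n}$ and sum over $\vec n$. The integral over $[t_{1},t_{2}]$ of the first term on the right of \eqref{eq:sym} is then bounded by a constant times
\[
t_{1}^{-\beta}M^{4}+M^{3}\int_{t_{1}}^{t_{2}}t^{-\beta}\|\dot a\|_{h^{s}}\,\dd t\,.
\]
Since $\|\dot a\|_{h^{s}}\lesssim t^{-1}M^{3}+\|r\|_{h^{s}}$ and $M\leq1$, this proves \eqref{eq:incr}.

With $R=0$ and $t_{1}=1$, we get $M^{2}\leq\|a(1)\|_{h^{s}}^{2}+CM^{4}+CM\int_{1}^{T}\|r\|_{h^{s}}\,\dd t$. For small $\eta$ this gives \eqref{eq:stab} with $E=h^{s}$. Finally, with the weight $1$ in place of $w^{R}$, the quartic term in \eqref{eq:sym} vanishes. So $\frac{\dd}{\dd t}\|a\|_{\ell^{2}}^{2}\leq2\|r\|_{\ell^{2}}\|a\|_{\ell^{2}}$, which gives \eqref{eq:stab} with $E=\ell^{2}$.
\end{proof}

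\section{A priori bounds and asymptotic behavior}\label{sec:asy}

\subsection{Proof of Theorem~\ref{thm:main}}
Since $\overline{U}(-t)$ is also a solution, we only consider $t\geq0$. Let $\delta:=\gamma/6$ and, for $1\leq T<T^{\ast}$,
\[
X=X(T):=\sup_{1\leq t\leq T}\big(\|F(t)\|_{Z}+t^{-\delta}\|F(t)\|_{S}\big)\,.
\]
This is a continuous function of $T$, and $X(1)\lesssim\epsilon$ by \eqref{eq:local}. Suppose that $X\leq\eta$, and let $t\in[1,T]$. By \eqref{eq:disp1},
\begin{equation}\label{eq:decay}
\|U(t)\|_{L^{\infty}h^{s}}\lesssim t^{-\frac12}X\,.
\end{equation}
Lemma~\ref{lem:tri} then gives $\|\partial_{t}F\|_{S}\lesssim t^{-1+\delta}X^{3}$, so that $t^{-\delta}\|F(t)\|_{S}\lesssim\epsilon+X^{3}$.

For each $\xi$, the function $a(t):=\widehat F(t,\xi)$ satisfies \eqref{eq:ode}. By Lemma~\ref{lem:rem}, the source term obeys
\begin{equation}\label{eq:r}
\|r(t)\|_{L^{\infty}h^{s}}+\big\||r(t,\xi)|_{\xi}\big\|_{L^{2}_{\xi}}\lesssim t^{-1-\frac\gamma2}X^{3}\,.
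\end{equation}
Taking the supremum over $\xi$ in \eqref{eq:stab}, we find $\|F(t)\|_{Z}\lesssim\epsilon+X^{3}$. Altogether, $X\leq\eta$ implies $X\lesssim\epsilon+X^{3}$. By continuity, $X(T)\lesssim\epsilon$ for all $T<T^{\ast}$ when $\epsilon$ is small. Hence $T^{\ast}=\infty$.

We now take the $L^{2}_{\xi}$ norm in \eqref{eq:stab} instead of the supremum. By Minkowski's inequality and \eqref{eq:r}, the function $m(\xi):=\sup_{t\geq1}|\widehat F(t,\xi)|_{\xi}$ satisfies
\begin{equation}\label{eq:m}
\|m\|_{L^{2}}\lesssim\|F(1)\|_{H^{s}}+\int_{1}^{\infty}\big\||r(t,\xi)|_{\xi}\big\|_{L^{2}_{\xi}}\,\dd t\lesssim\epsilon\,.
\end{equation}
As $\|U(t)\|_{H^{s}}=\|F(t)\|_{H^{s}}$, the bounds \eqref{eq:m} and \eqref{eq:decay} prove \eqref{eq:main} for $t\geq1$. For $t\leq1$ we use \eqref{eq:local}, together with \eqref{eq:disp2} if $\sigma\leq\frac12$, and with the embedding $H^{\sigma}h^{s}\subset L^{\infty}h^{s}$ if $\sigma>\frac12$.

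For the last assertion, we use the identity
\begin{equation}\label{eq:xU}
xU(t)=\e^{it\Delta_{\A}}\big(xF(t)-2it\,\partial_{x}F(t)\big)\,.
\end{equation}
It shows that $U\in C(\R;S)$ as soon as $\partial_{x}F\in C(\R;L^{2}h^{s})$, which is automatic if $\sigma\geq1$. The general case is Lemma~\ref{lem:persist}.\qed

\subsection{Proof of Theorem~\ref{thm:ms}}
We write $a(t,\xi)=\widehat F(t,\xi)$. We have just proved that, uniformly in $\xi$ and $t\geq1$,
\[
\|a\|_{h^{s}}\lesssim\epsilon\,,\qquad\|\dot a\|_{h^{s}}\lesssim\epsilon^{3}t^{-1}\,,\qquad\|r\|_{h^{s}}\lesssim\epsilon^{3}t^{-1-\beta}\,.
\]

\medskip

\noindent\textbf{Step 1: convergence in $\ell^{1}$.}
We have $i\dot a=\frac\pi t\cT^{t}_{\Sigma}[a]+f$, where $f:=\frac\pi t\cT^{t}_{\Gamma\setminus\Sigma}[a]+r$. On $\Gamma\setminus\Sigma$, Lemma~\ref{lem:symbol} gives $|\Omega|^{-\beta}\lesssim(\jb{n_{1}}\jb{n_{2}}\jb{n_{3}})^{\theta}$. So Lemma~\ref{lem:osc} with $\phi=a_{n_{1}}\overline{a_{n_{2}}}a_{n_{3}}$, together with \eqref{eq:alg}, yields
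\[
\Big\|\int_{t_{1}}^{t_{2}}f\,\dd t\Big\|_{\ell^{1}}\lesssim\epsilon^{3}t_{1}^{-\beta}\,,\qquad1\leq t_{1}\leq t_{2}\,.
\]
In particular, $\int_{t}^{\infty}f\,\dd t'$ converges in $\ell^{1}$, uniformly in $\xi$. As in the usual construction of wave operators, consider the equation
\[
z(t)=i\int_{t}^{\infty}\frac{\pi}{t'}\big(\cT_{\Sigma}^{t'}[a+z]-\cT_{\Sigma}^{t'}[a]\big)\,\dd t'-i\int_{t}^{\infty}f\,\dd t'
\]
for continuous $z:[1,\infty)\times\R\to\ell^{1}$ with $\sup_{t,\xi}t^{\beta}\|z\|_{\ell^{1}}\leq\epsilon$. The trilinear map $\cT^{t}_{\Sigma}$ has norm at most $1$ on $\ell^{1}$. Hence the right-hand side maps this ball into itself, with Lipschitz constant $O(\epsilon^{2}/\beta)$, and has a fixed point $z$. Then $b:=a+z$ satisfies
\begin{equation}\label{eq:b}
i\dot b=\frac\pi t\,\cT^{t}_{\Sigma}[b]\,,\qquad\|a(t)-b(t)\|_{\ell^{1}}\leq\epsilon t^{-\beta}\,.
\end{equation}
We define $G$ by $\widehat G:=b$.

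\medskip

\noindent\textbf{Step 2: bounds on $b$.}
Let $\pi_{\alpha}$ be the restriction to the finite set $\mathscr C_{\alpha}$. (If $\Sigma=\Gamma_{0}$, take the partition into singletons.) Then
\[
\frac{\dd}{\dd t}\|\pi_{\alpha}b\|_{\ell^{2}}^{2}=\frac{2\pi}t\sum_{\vec n\in\Sigma,\ n_{4}\in\mathscr C_{\alpha}}\im\big(\e^{it\Omega}b_{\vec n}\big)=0\,.
\]
This is the cancellation used in \cite{CS24}. The terms with $\vec n\in\Gamma_{0}$ vanish. The sets $\Lambda^{(1)}$ and $\Lambda^{(3)}$ are disjoint and contribute equally. Finally, the involution $\vec n\mapsto(n_{4},n_{3},n_{2},n_{1})$ preserves $\Lambda^{(1)}\cap\{n_{4}\in\mathscr C_{\alpha}\}$ and conjugates $\e^{it\Omega}b_{\vec n}$.

By \eqref{eq:b}, it follows that $\|\pi_{\alpha}b(t)\|_{\ell^{2}}=\lim_{t'\to\infty}\|\pi_{\alpha}a(t')\|_{\ell^{2}}$ for all $t\geq1$. By \eqref{eq:dyadic},
\[
\|b\|_{h^{s}}^{2}\sim\sum_{\alpha}(1+K_{\alpha})^{2s}\|\pi_{\alpha}b\|_{\ell^{2}}^{2}\,.
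\]
So Fatou's lemma gives
\begin{equation}\label{eq:dom}
\|b(t,\xi)\|_{h^{s}}\lesssim\epsilon\,,\qquad|b(t,\xi)|_{\xi}\lesssim m(\xi)\,.
\end{equation}
The terms of the last series do not depend on $t$. Hence, for fixed $\xi$, the high-frequency tails of $b(t)$ in $h^{s}$ are small uniformly in $t$. In particular $b(\cdot,\xi)\in C([1,\infty);h^{s})$.

\medskip

\noindent\textbf{Step 3: convergence in $H^{s}$.}
Fix $\xi$. The tails of $a(t)$ are also small for large $t$. Indeed, for $t\geq t_{1}$, \eqref{eq:incr} gives
\[
\sum_{\jb{n}^{2s}>2R}\jb{n}^{2s}|a_{n}(t)|^{2}\leq2\sum_{n}w^{R}_{n}|a_{n}(t)|^{2}\leq2\sum_{n}w^{R}_{n}|a_{n}(t_{1})|^{2}+Ct_{1}^{-\beta}\,,
\]
and we may choose first $t_{1}$ and then $R$ large. Together with Step 2 and \eqref{eq:b}, this shows that $\|a(t,\xi)-b(t,\xi)\|_{h^{s}}\to0$ for every $\xi$.

By \eqref{eq:m}, \eqref{eq:dom} and dominated convergence, $G$ belongs to $C([1,\infty);H^{s})$, satisfies the stated bounds, and $\|F(t)-G(t)\|_{H^{s}}\to0$. Since $|\cT^{t}_{\Sigma}[b]|_{\xi}\lesssim\epsilon^{2}m(\xi)$, the integral form of \eqref{eq:eff} holds in $H^{s}$.\qed

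\appendix

\section{Elementary complements}

\subsection{The product rule}
We include a proof of this classical estimate, since our functions are vector-valued.

\begin{lemma}\label{lem:prod}
For $\rho>0$ and $E\in\{\ell^{2},h^{s}\}$,
\[
\|U_{1}\overline{U_{2}}U_{3}\|_{H^{\rho}E}\lesssim\sum_{j}\|U_{j}\|_{H^{\rho}E}\prod_{k\neq j}\|U_{k}\|_{L^{\infty}h^{s}}\,.
\]
\end{lemma}

\begin{proof}
The $L^{2}E$ norm is bounded by \eqref{eq:alg}. Let $Q_{\lambda}$ be the sharp projection onto $|\xi|>\lambda$. Then $Q_{6\lambda}(P_{\lambda}U_{1}\,\overline{P_{\lambda}U_{2}}\,P_{\lambda}U_{3})=0$, and $P_{\lambda}$ is bounded on $L^{\infty}h^{s}$ uniformly in $\lambda$. Replacing the factors $U_{j}$ by $P_{\lambda}U_{j}$ one at a time, we obtain
\[
\|Q_{6\lambda}(U_{1}\overline{U_{2}}U_{3})\|_{L^{2}E}\lesssim\sum_{j}\|Q_{\lambda}U_{j}\|_{L^{2}E}\prod_{k\neq j}\|U_{k}\|_{L^{\infty}h^{s}}\,.
\]
Square this inequality and integrate it against $\lambda^{2\rho-1}\dd\lambda$ over $(0,\infty)$.
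\end{proof}

\subsection{Small values of \texorpdfstring{$\sigma$}{sigma}}\label{app:sigma}

\begin{lemma}\label{lem:persist}
Let $U$ be a solution with profile $F\in C(\R;S)$. Then $U\in C(\R;S)$ if and only if $\partial_{x}U(0)\in L^{2}h^{s}$.
\end{lemma}

\begin{proof}
The difference $D(t):=F(t,\cdot+\kappa)-F(t)$, with $\kappa\in\R$, satisfies
\[
\|\partial_{t}D\|_{L^{2}h^{s}}\lesssim\|U\|_{L^{\infty}h^{s}}^{2}\|D\|_{L^{2}h^{s}}\,,
\]
and $\|U\|^{2}_{L^{\infty}h^{s}}$ is locally integrable by \eqref{eq:disp2}. We apply Gronwall's inequality, divide by $|\kappa|$ and let $\kappa\to0$. This shows that $\|\partial_{x}F(t)\|_{L^{2}h^{s}}$ is either infinite for all $t$ or locally bounded. In the second case $\partial_{x}F\in C(\R;L^{2}h^{s})$, by Duhamel's formula. We conclude with \eqref{eq:xU}.
\end{proof}

To justify Remark~\ref{rem:sigma}, take $U(0)=g(x)\jb{n}^{-s}\e^{in\cdot y}$ with $g\in C^{\infty}_{c}((-1,1))$. For $|n|$ large, depending on $g$,
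\[
\|U(0)\|_{S}\lesssim\|g\|_{H^{\sigma}}\,,\qquad\|U(0)\|_{L^{\infty}h^{s}}=\|g\|_{L^{\infty}}\,,\qquad\|\partial_{x}U(0)\|_{L^{2}h^{s}}=\|g'\|_{L^{2}}\,.
\]
If $\sigma\leq\frac12$, the ratio $\|g\|_{L^{\infty}}/\|g\|_{H^{\sigma}}$ is unbounded, so no estimate $\|U(0)\|_{L^{\infty}h^{s}}\leq C\epsilon$ can hold. If $\sigma<1$, the ratio $\|g'\|_{L^{2}}/\|g\|_{H^{\sigma}}$ is unbounded. By the closed graph theorem, there are then arbitrarily small data in $S$ with $\partial_{x}U(0)\notin L^{2}h^{s}$. By Lemma~\ref{lem:persist}, the corresponding solutions are not in $C(\R;S)$.

\end{document}
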